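# Generic global solutions and blow-up for the nonlocal Ablowitz–Ladik equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy problem for the $\mathcal{PT}$-symmetric nonlocal Ablowitz–Ladik equation is solved by Fredholm determinants for all data in $\ell^p$, $1\le p<\infty$, without spectral assumptions. The determinants are then used to study singularities. For the defocusing sign, data of any size with $|Q_0|<1$ give global solutions, unless they lie on one of countably many real-analytic hypersurfaces. If the centre of the reflection is moved by half a lattice step, this holds for both signs and for every $Q_0$. The result is sharp: for $p>1$ the blow-up data are dense, and in the remaining regimes blow-up occurs on open sets. Regularity and blow-up criteria for $N$-soliton solutions are also derived for every $N$.

## 1. Introduction

The inverse scattering method reduces the Cauchy problem for an integrable equation to linear problems. Its standard examples include the nonlinear Schrödinger (NLS) equation and its discretisation by Ablowitz and Ladik [1, 2]. For decaying solutions of the NLS equation, a Hermitian symmetry makes the inverse problem solvable at all times.

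This symmetry is lost for the nonlocal NLS equation of Ablowitz and Musslimani [3],
$$
iq_t=q_{xx}-2\epsilon\,q^2(x,t)\,\overline{q(-x,t)},\qquad \epsilon=\pm1. \tag{1}
$$
Its solutions can blow up from data that are arbitrarily small in Sobolev norms [4]. Global existence is known under an $L^1$ smallness condition [5], and continuation beyond blow-up has been studied in [6].

The integrable discretisation of (1) is
$$
i\dot Q_n=Q_{n+1}-2Q_n+Q_{n-1}-\epsilon\,Q_n\overline{Q}_{s-n}\,(Q_{n+1}+Q_{n-1}),\qquad s\in\{0,1\}. \tag{2}
$$
The case $s=0$ was introduced in [7], together with a singular 1-soliton solution. The case $s=1$ is the shifted version [8, 9]. Other integer shifts are translates of these two.

Grahovski, Mohammed and Susanto [10] developed the inverse scattering transform for $s=0$. They assumed summable data and simple eigenvalues, with equally many inside and outside the unit circle and none on it. They computed the 1- and 2-soliton solutions and linked regularity to this balance of eigenvalues. Later work treats further reductions [11], multi-solitons [12] and nonzero backgrounds [13].

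The inverse problem is not always solvable, since solitons can blow up. To our knowledge, these works leave open whether a large solution of (2) typically exists for all time. For the local defocusing lattice, blow-up at sites with $|Q_n|>1$ was recently established in [14].

The aim of this paper is to solve (2) for arbitrary decaying data and to address this question. We distinguish two regimes, both open and invariant under the flow.

- **Regime I:** $s=0$, $\epsilon=1$, $|Q_0|<1$; or $s=1$ with either sign.
- **Regime II:** $s=0$, and either $\epsilon=-1$, or $\epsilon=1$ with $|Q_0|>1$.

Our main result (Theorem 3) is that in regime I *every datum in $\ell^p$ outside countably many real-analytic hypersurfaces gives a global solution*. No smallness or spectral condition is needed. In particular, random data with independent, absolutely continuous entries are almost surely global. Theorem 5 shows that the conclusion fails in regime II, and that for $p>1$ the exceptional data are dense even in regime I.

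The mechanism is specific to the lattice. Singularities are real zeros of entire functions $\tau_n(t)$, and the nonlocal symmetry forces two of these functions to vanish together. We prove that this happens only on hypersurfaces (Theorem 2). That singularities can miss the lattice has been observed for explicit breathers of the local equation [15].

Several of our tools are known. These are the link with Toeplitz determinants [16], the five-diagonal CMV matrices [17], and the solution of Toda-type flows through the exponential of the Lax matrix [18]. Formal Laurent solutions with a pole at one site appear in [19]. We derive the formulae that we need.

The paper is organised as follows. Section 2 collects the basic identities. Section 3 solves the Cauchy problem. Section 4 studies the zeros of $\tau_n$ and proves the main result. Section 5 treats the soliton solutions and uses them to prove sharpness.

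## 2. Preliminaries

We remove the term $-2Q_n$ from (2) by the substitution $Q_n\to e^{2it}Q_n$. Then (2) follows from the system
$$
i\dot Q_n=d_n(Q_{n+1}+Q_{n-1}),\qquad -i\dot R_n=d_n(R_{n+1}+R_{n-1}),\qquad d_n=1-Q_nR_n, \tag{3}
$$
under the involution
$$
R_n=\epsilon\,\overline{Q}_{s-n}. \tag{4}
$$

The vector field in (3) is a continuous polynomial on $\ell^p\times\ell^p$ for $1\le p\le\infty$. Hence there is a unique local solution, analytic in $t$, and (4) is preserved for real $t$. The solution is *global* if its maximal real interval of existence is $\mathbb R$. Otherwise it *blows up*.

We say that data converge *boundedly* if they are uniformly bounded and converge at each site. Solutions with data bounded by $B$ are holomorphic and uniformly bounded in a disc $|t|<t_0(B)$. Their Taylor coefficients are polynomials in finitely many entries of the data. So bounded convergence of the data implies locally uniform convergence of each $Q_n(t)$ and $R_n(t)$ in that disc.

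Introduce
$$
J_n=Q_{n+1}R_n-Q_nR_{n+1},\qquad K_n=d_n(Q_{n+1}R_{n-1}+Q_{n-1}R_{n+1})-2Q_nR_n. \tag{5}
$$
Direct differentiation gives
$$
\dot d_n=i(J_n-J_{n-1})\,d_n,\qquad \dot J_n=-i(K_{n+1}-K_n). \tag{6}
$$
The second identity uses $d_{n+1}Q_nR_n-d_nQ_{n+1}R_{n+1}=Q_nR_n-Q_{n+1}R_{n+1}$.

By (6), $d_n$ either never vanishes or vanishes identically. In the latter case $Q_n$ and $R_n$ are constant, the lattice splits at $n$, and we call $n$ a *wall*. For $s=0$ the real quantity $d_0=1-\epsilon|Q_0|^2$ keeps its sign, so the two regimes are invariant. Under (4) we also have $\overline K_n=K_{s-n}$.

Let $1\le p<\infty$. We call a subset of $\ell^p$ *thin* if it is covered by countably many hypersurfaces of the form
$$
\{Q\in U:\ f(Q)=0,\ \partial f(Q)\neq0\}.
$$
Here $U$ is open, $f$ is real-valued and real-analytic, and $\partial$ is the derivative in one of the coordinates $\operatorname{Re}Q_k$, $\operatorname{Im}Q_k$.

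Such a hypersurface is nowhere dense, and it meets each line in that coordinate direction in a countable set. Thin sets are therefore meagre. By Fubini's theorem, they are null for every law on $\ell^p$ under which the $Q_k$ are independent and have densities.

## 3. Determinant solution of the Cauchy problem

### 3.1 Finite lattices

Take distinct nonzero nodes $\lambda_1,\dots,\lambda_M$ and nonzero weights $w_1,\dots,w_M$. Put $\langle f\rangle=\sum_jw_jf(\lambda_j)$. The Cauchy–Binet formula gives
$$
D_k[g]:=\det\big(\langle g\lambda^{i-j}\rangle\big)_{i,j=0}^{k-1}=\sum_{|I|=k}V_I\prod_{j\in I}w_jg(\lambda_j),\qquad V_I=\prod_{\substack{i,j\in I\\ i\ne j}}\Big(1-\frac{\lambda_i}{\lambda_j}\Big). \tag{7}
$$
Write $D_k=D_k[1]$ and $D_0=1$, and assume that $D_1,\dots,D_M\neq0$.

For $0\le k\le M$ define two polynomials in $\lambda$:

- $\phi_k$ is monic of degree $k$, with $\langle\lambda^{-j}\phi_k\rangle=0$ for $0\le j<k$;
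- $\psi_k$ has degree at most $k$, with $\psi_k(0)=1$ and $\langle\lambda^{-j}\psi_k\rangle=0$ for $1\le j\le k$.

Let $Q_k=\phi_k(0)$, and let $R_k$ be the coefficient of $\lambda^k$ in $\psi_k$. By Cramer's rule,
$$
Q_k=(-1)^k\frac{D_k[\lambda]}{D_k},\qquad R_k=(-1)^k\frac{D_k[\lambda^{-1}]}{D_k},\qquad h_k:=\langle\lambda^{-k}\phi_k\rangle=\langle\psi_k\rangle=\frac{D_{k+1}}{D_k}, \tag{8}
$$
the last formula for $k<M$. Inverting the nodes exchanges $Q$ and $R$.

The polynomial $\phi_k-\lambda\phi_{k-1}$ has degree less than $k$ and satisfies the orthogonality conditions of $\psi_{k-1}$. Together with the inversion symmetry, this gives
$$
\phi_k=\lambda\phi_{k-1}+Q_k\psi_{k-1},\qquad \psi_k=\psi_{k-1}+R_k\lambda\phi_{k-1}. \tag{9}
$$
Up to a gauge transformation, (9) is the Ablowitz–Ladik spectral problem with $\lambda=z^2$. Applying $\langle\cdot\rangle$ to it, we find
$$
\langle\lambda\phi_{k-1}\rangle=-Q_kh_{k-1},\qquad h_k=d_kh_{k-1}.
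$$
Also $Q_0=R_0=1$, $\phi_M=\prod_j(\lambda-\lambda_j)$ and $\psi_M=\phi_M/Q_M$. Thus $0$ and $M$ are walls.

Now replace $w_j$ by $w_je^{x\lambda_j+y/\lambda_j}$. For $0<k<M$, differentiation of the orthogonality conditions yields
$$
\partial_x\phi_k=d_kQ_{k+1}\psi_{k-1},\qquad \partial_y\phi_k=-d_k\phi_{k-1}.
$$
Indeed, in each identity both sides have degree less than $k$ and have the same pairings with $1,\lambda^{-1},\dots,\lambda^{1-k}$. Setting $\lambda=0$ and using the inversion symmetry, we get
$$
\partial_xQ_k=d_kQ_{k+1},\quad \partial_yQ_k=-d_kQ_{k-1},\quad \partial_xR_k=-d_kR_{k-1},\quad \partial_yR_k=d_kR_{k+1}. \tag{10}
$$
Induction on $k$, starting from $h_0=\langle1\rangle$ and using $h_k=d_kh_{k-1}$, then gives
$$
\partial_x\log h_k=-Q_{k+1}R_k,\qquad \partial_y\log h_k=-Q_kR_{k+1}\qquad(0\le k<M). \tag{11}
$$

With $x=-it$ and $y=it$, the functions (8) solve (3) between the walls. By (11), $\frac{d}{dt}\log h_k=iJ_k$. Since $K_0=-2$, (6) implies
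$$
\frac{d^2}{dt^2}\log D_n=K_n+2\qquad(0<n<M). \tag{12}
$$

Almost all data between two such walls arise in this way. To see this, normalise $w_1=1$. The map $(\lambda,w)\mapsto(Q_1,\dots,Q_M,R_1,\dots,R_{M-1})$ is then rational between spaces of dimension $2M-1$. Its fibres are finite: (9) determines $\phi_0,\dots,\phi_M$, the nodes are the zeros of $\phi_M$, and the conditions $\langle\phi_k\rangle=0$ fix the weights. Hence its image contains a nonempty Zariski open set.

### 3.2 The five-diagonal Lax matrix

For arbitrary bounded data, let
$$
\Theta_k=\begin{pmatrix}-Q_k&d_k\\ 1&R_k\end{pmatrix}
$$
act on the coordinates $k-1,k$ of $\ell^2(\mathbb Z)$. Put
$$
C=\Big(\bigoplus_{k\ \mathrm{odd}}\Theta_k\Big)\Big(\bigoplus_{k\ \mathrm{even}}\Theta_k\Big),\qquad A=-i(C-C^{-1}). \tag{13}
$$
Since $\det\Theta_k=-1$, the matrices $C$, $C^{-1}$ and $A$ are bounded and five-diagonal, with entries polynomial in the data. At a wall $\Theta_k$ is lower triangular, so all these matrices are block lower triangular there.

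For the data of Section 3.1, let $C'$ be the block of $C$ on the coordinates $0,\dots,M-1$. Define
$$
u_{2m}=\lambda^{-m}\psi_{2m},\quad u_{2m+1}=\lambda^{-m}\phi_{2m+1},\quad v_{2m}=\lambda^{-m}\phi_{2m},\quad v_{2m+1}=\lambda^{-m-1}\psi_{2m+1}.
$$
Rewrite (9) as $\lambda\phi_{k-1}=\phi_k-Q_k\psi_{k-1}$ and $\psi_k=d_k\psi_{k-1}+R_k\phi_k$. It then reads
$$
(u_{k-1},u_k)=(v_{k-1},v_k)\Theta_k\quad(k\ \text{even}),\qquad \lambda(v_{k-1},v_k)=(u_{k-1},u_k)\Theta_k\quad(k\ \text{odd}).
$$
Moreover $u_0=v_0$, and $u_M$, $v_M$ vanish at the nodes. So $C'$ is the matrix of multiplication by $\lambda$ in the basis $u_0,\dots,u_{M-1}$ of functions on the nodes.

Let $I_n=\{j\in\mathbb Z:-n/2<j\le n/2\}$. The functions $u_0,\dots,u_{n-1}$ span the monomials $\lambda^j$, $j\in I_n$. Also $\langle\lambda^{-j}u_k\rangle=0$ for $j\in I_n$ and $k\ge n$. Therefore the $n\times n$ matrix $\big(\langle\lambda^{-j}gu_i\rangle\big)$ equals $\big(\langle\lambda^{-j}u_k\rangle\big)$ times the leading $n\times n$ block $[g(C')]_n$ of $g(C')$. Taking determinants gives
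$$
D_n[g]=D_n\,\det\,[g(C')]_n. \tag{14}
$$

### 3.3 The infinite lattice

Form $C$ and $A$ from bounded initial data. Let $P$ be the projection onto the coordinates $k<n$, and put $A_n=PAP$. If $\Theta_n$ is replaced by minus the identity in (13), the resulting matrix commutes with $P$. Let $\widehat C_n$ be its restriction to $\operatorname{ran}P$, which is invertible. Define, with determinants taken on $\operatorname{ran}P$,
$$
\tau_n(t)=e^{-t^2}\det\big(Pe^{tA}Pe^{-tA_n}\big),\qquad G_n(t)=e^{-t^2}\det\big(\widehat C_n^{-1}PCe^{tA}Pe^{-tA_n}\big). \tag{15}
$$

Differentiation in $t$ shows that
$$
Pe^{tA}Pe^{-tA_n}=P+\int_0^tPe^{\sigma A}\,(1-P)AP\,e^{-\sigma A_n}\,d\sigma .
$$
The matrices $(1-P)AP$ and $PC-\widehat C_nP$ vanish outside a fixed finite set of entries. Both operators in (15) are therefore trace class perturbations of the identity. It follows that $\tau_n$ and $G_n$ are entire in $t$ and holomorphic in $(Q,R)\in\ell^\infty\times\ell^\infty$. Also $\tau_n(0)=1$ and $\dot\tau_n(0)=0$.

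Under bounded convergence of the data, the banded matrices, their exponentials and all adjoints converge strongly. The perturbations then converge in trace norm. Hence *$\tau_n$ and $G_n$ are continuous under bounded convergence, locally uniformly in $t$*.

By a *finite datum* we mean one with walls at $\pm L$, where $L$ is even, with $Q_{-L}=R_{-L}=1$ and with zero entries for $|k|>L$. After translation by $L$, almost every finite datum comes from Section 3.1 with $M=2L$.

For such a datum and $|n|<L$, the operators in (15) are block triangular. Their blocks on the coordinates $k<-L$ equal the identity. The remaining block of $\widehat C_n$ has determinant $(-1)^{n+L}$. So (8) and (14) give, with a constant $c$,
$$
\tau_n(t)=e^{-t^2+ct}\,\frac{D_{n+L}(t)}{D_{n+L}(0)},\qquad \frac{G_n(t)}{\tau_n(t)}=Q_n(t). \tag{16}
$$
Together with (12), this yields for small $t$
$$
\tau_n(t)\,Q_n(t)=G_n(t),\qquad \tau_n(t)=\exp\int_0^t(t-\sigma)K_n(\sigma)\,d\sigma. \tag{17}
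$$

Every bounded datum is a bounded limit of such finite data. Thus (17) holds for all bounded data, first for $|t|<t_0$ and then, by analyticity, on the whole interval of existence. Combining it with (6), we obtain
$$
d_n(t)=d_n(0)\,e^{it(J_n(0)-J_{n-1}(0))}\,\frac{\tau_{n+1}(t)\,\tau_{n-1}(t)}{\tau_n(t)^2}. \tag{18}
$$

Now let the data lie in $\ell^p$ with $p<\infty$. Their translates converge boundedly to zero, and $\tau_n\equiv1$ for zero data by (17). The definition (15) is covariant under even translations. Hence $\tau_n\to1$ as $|n|\to\infty$, locally uniformly in $t$.

By (17), no $\tau_n$ vanishes while the solution exists. Conversely, suppose that no $\tau_n$ vanishes at a finite endpoint $T$ of the interval of existence. Then (18) bounds $d_n(t)$ uniformly in $n$ up to $T$. So (3) is a linear system with bounded coefficients, and the solution continues past $T$, a contradiction. We have proved the following.

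**Theorem 1.** *Let $1\le p<\infty$. For all data in $\ell^p\times\ell^p$, the solution of (3) is given by $Q_n(t)=G_n(t)/\tau_n(t)$ and by the same formula with $Q$ and $R$ exchanged and $t$ reversed. Its maximal real interval of existence is the largest interval containing $0$ on which no $\tau_n$ vanishes.*

## 4. Zeros of the tau functions and global solutions

### 4.1 Zeros for finite lattices

Let $0<k<M$, and consider a polynomial
$$
f(w)=\sum_{|I|=k}c_I\prod_{j\in I}w_j\qquad\text{with all }c_I\ne0.
$$
It is irreducible. Indeed, $f$ is homogeneous and has degree one in each variable. A factorisation would split the variables into two nonempty groups, with every monomial containing the same number of variables from the first group. Take $i$ from the first group, $j$ from the second, and a set $I'$ of $k-1$ other indices. The monomials of $I'\cup\{i\}$ and $I'\cup\{j\}$ give a contradiction.

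If a polynomial $g$ is not divisible by $f$, then $\{f=g=0\}$ has complex dimension at most $M-2$. Its orbit under a complex one-parameter group is Lebesgue null in $\mathbb C^M$. This proves:

**Lemma.** *For such $f$ and $g$, any $\omega\in\mathbb C^M$ and almost every $w\in\mathbb C^M$, the functions $f(w_1e^{t\omega_1},\dots,w_Me^{t\omega_M})$ and $g(w_1e^{t\omega_1},\dots,w_Me^{t\omega_M})$ have no common zero $t\in\mathbb C$.*

By (7), the Lemma applies to $f=D_k$ with $\omega_j=-i(\lambda_j-\lambda_j^{-1})$. We use two choices of $g$.

- Take $g=D_l$ with $0<l<M$ and $l\ne k$. This is irreducible and has a different degree.
- Take $g=\dot D_k$, which has coefficients $V_I\sum_{j\in I}\omega_j$. It is a multiple of $D_k$ only if all $\omega_j$ coincide, which is impossible for $M\ge3$.

The exceptional weights are invariant under scaling, so they also form a null set after the normalisation $w_1=1$. The rational map of Section 3.1 sends null sets to null sets. By (16), for almost every finite datum the functions $\tau_n$, $|n|<L$, have only simple zeros, and no two of them share a zero.

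### 4.2 Zeros for the infinite lattice

The absence of common zeros is not preserved under limits. We therefore transfer it by analytic continuation in the data.

Fix $n$, and let $F$ denote either $\tau_m$ with $m\ne n$, or $\dot\tau_n$. Let $(Q^0,R^0)$ be bounded data, and let $t_*$ be a zero of $\tau_n$. Choose an open disc $\Gamma$ around $t_*$ with no zeros of $\tau_n$ on its boundary. Fix $B$ larger than $2$, $\|Q^0\|_\infty$ and $\|R^0\|_\infty$.

By continuity under bounded convergence, there are $\kappa$ and $\delta>0$ such that $\tau_n$ has no zeros on $\partial\Gamma$ for any datum in the convex open set
$$
\mathcal U=\big\{(Q,R):\ \|Q\|_\infty,\|R\|_\infty<B,\quad |Q_k-Q^0_k|,\,|R_k-R^0_k|<\delta\ \text{ for }|k|\le\kappa\big\}.
$$
On $\mathcal U$ define the resultant
$$
\varrho(Q,R)=\prod_jF(t_j), \tag{19}
$$
where $t_j$ are the zeros of $\tau_n$ in $\Gamma$, counted with multiplicity. Their number is constant on $\mathcal U$. The function $\varrho$ is a polynomial in the power sums
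$$
\sum_jF(t_j)^l=\frac1{2\pi i}\oint_{\partial\Gamma}F^l\,\frac{\dot\tau_n}{\tau_n}\,dt .
$$
It is therefore holomorphic on $\mathcal U$ and continuous under bounded convergence.

The key point is that $\mathcal U$ only requires boundedness at distant sites, so walls can be inserted there. For large $L$, it contains a nonempty open set of finite data. By Section 4.1, $\varrho$ does not vanish identically on $\mathcal U$.

Consequently, at each point of $\mathcal U$ some partial derivative of $\varrho$ in the variables $Q_k,R_k$, possibly of order zero, is nonzero. Otherwise the identity theorem would make $\varrho$ vanish at all points of $\mathcal U$ that differ from the given one in finitely many entries. Bounded limits of these points fill $\mathcal U$.

Now impose (4) with $Q\in\ell^p$. Then $\varrho$ becomes a real-analytic function on an open set $U\subset\ell^p$. Its derivatives in $Q_k$ and $\overline Q_k$ are, up to sign, the partial derivatives in $Q_k$ and $R_{s-k}$. So at each of its zeros, some derivative in the real coordinates is nonzero.

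Choose such a derivative of the lowest order. Omit one differentiation, and take the real or the imaginary part. This places the zero on a hypersurface of the kind described in Section 2. There are countably many choices of derivative, so $\{Q\in U:\varrho=0\}$ is thin.

Finally, $\mathbb C\times\ell^p$ is separable. For each $n$ and $F$, countably many of the sets $\Gamma\times U$ cover all pairs $(t,Q)$ with $\tau_n(t)=0$. If also $F(t)=0$, the corresponding resultant vanishes at $Q$. We arrive at:

**Theorem 2.** *Let $1\le p<\infty$ and impose (4). Let $\mathcal E$ be the set of $Q\in\ell^p$ for which some $\tau_n$ has a multiple zero in $\mathbb C$, or shares a zero with some $\tau_m$, $m\ne n$. Then $\mathcal E$ is thin.*

### 4.3 Global solutions and the generic singularity

From $\overline K_n=K_{s-n}$ and (17) we obtain, first for small $t$ and then by analyticity,
$$
\overline{\tau_n(t)}=\tau_{s-n}(t),\qquad t\in\mathbb R. \tag{20}
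$$

Suppose that the solution blows up at time $T$. By Theorem 1, $\tau_n(T)=0$ for some $n$, and then also $\tau_{s-n}(T)=0$. These are two different functions unless $s=n=0$. In that remaining case, (18) and (20) give, before the blow-up time,
$$
d_0(t)\,\tau_0(t)^2=d_0(0)\,e^{it(J_0(0)-J_{-1}(0))}\,|\tau_1(t)|^2. \tag{21}
$$

In regime I we have $0<d_0(t)\le1$. So $\tau_0(T)=0$ forces $\tau_1(T)=0$. Thus *in regime I every blow-up produces a common zero of two tau functions*, and the datum belongs to $\mathcal E$.

In regime II, let $Q\notin\mathcal E$. Then only $\tau_0$ vanishes at $T$, and its zero is simple. By (21), $d_0$ has a double pole, so $Q_0=G_0/\tau_0$ has a simple pole.

By (18), the coefficients $d_n$ with $n\neq0$ stay uniformly bounded, and so do the products $d_{\pm1}Q_0$. Hence $(Q_n)_{n\ne0}$ solves a linear system with bounded coefficients and bounded forcing, and it stays bounded in $\ell^p$. Finally, the real function $\tau_0$ changes sign at $T$. It therefore has a real zero for all nearby data. This proves the main result.

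**Theorem 3.** *Let $1\le p<\infty$, and let the initial datum of (2) belong to $\ell^p\setminus\mathcal E$, where $\mathcal E$ is the thin set of Theorem 2.*

*(a) In regime I the solution is global.*

*(b) In regime II the solution blows up if and only if $\tau_0$ changes sign on $\mathbb R$. In that case $Q_0$ has a simple pole at the blow-up time, the rest of the solution stays bounded in $\ell^p$, and all nearby data also blow up.*

## 5. Soliton solutions

### 5.1 $N$-soliton solutions

Take $M=2N$ nodes, $N$ inside and $N$ outside the unit circle. They are the squares of the discrete eigenvalues. Put
$$
\Omega_j=\lambda_j+\lambda_j^{-1},\qquad W_j=w_j\lambda_j^ne^{-it\Omega_j},\qquad \Delta_n^k=\sum_{|I|=k}V_I\prod_{j\in I}W_j,\qquad \Delta_n=\Delta_n^N .
$$
The $N$-soliton solution (compare [12]) is
$$
Q_n=\frac{\Delta_n^{N+1}}{\Delta_n},\qquad R_n=\frac{\Delta_n^{N-1}}{\Delta_n}. \tag{22}
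$$

To verify this, use Section 3.1 with weights $w_j\lambda_j^n$ and $x=y=-it$. Then $Q_n=h_N$ and $R_n=1/h_{N-1}$. By (8), the identities $h_k=d_kh_{k-1}$ and (11) read
$$
D_{k+1}D_{k-1}=D_k^2-D_k[\lambda]D_k[\lambda^{-1}],
$$
$$
\partial_x\log h_k=\frac{D_{k+1}[\lambda]\,D_k[\lambda^{-1}]}{D_{k+1}D_k},\qquad \partial_y\log h_k=\frac{D_{k+1}[\lambda^{-1}]\,D_k[\lambda]}{D_{k+1}D_k}.
$$
A factor $\lambda^{\pm1}$ shifts $n$ by $\pm1$. For the functions (22) we therefore get
$$
d_n=\frac{\Delta_{n+1}\Delta_{n-1}}{\Delta_n^2},\qquad (\partial_x+\partial_y)Q_n=d_n(Q_{n+1}+Q_{n-1}),\qquad (\partial_x+\partial_y)R_n=-d_n(R_{n+1}+R_{n-1}).
$$
This is (3).

We always assume that $\Delta_n(0)\ne0$ for all $n$. As $n\to+\infty$, the term of $\Delta_n$ containing the outer nodes dominates all other terms of $\Delta_n$ and $\Delta_n^{N\pm1}$. As $n\to-\infty$, the same holds for the inner nodes. So (22) decays exponentially.

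For small $t$, the sequence $\frac{d^2}{dt^2}\log(\tau_n/\Delta_n)$ has zero second difference in $n$, by (18). It also tends to zero as $n\to+\infty$. It therefore vanishes, and with constants $a_n,b_n$,
$$
\tau_n(t)=e^{a_n+b_nt}\,\Delta_n(t). \tag{23}
$$

### 5.2 The nonlocal reduction and regularity

Let $s=0$, and let the set of nodes be closed under conjugation, $\lambda_{j^*}=\overline\lambda_j$. Put
$$
\Lambda=\prod_j\lambda_j,\qquad \pi_j=\prod_{i\ne j}\Big(1-\frac{\lambda_i}{\lambda_j}\Big)\Big(1-\frac{\lambda_j}{\lambda_i}\Big).
$$
Consider weights in the set
$$
\mathcal W=\{w:\ w_j\,\overline w_{j^*}\,\pi_j=\epsilon\ \text{ for all }j\}.
$$
At a real node, $\pi_j$ has the sign of $-\Lambda$. So if real nodes are present, $\mathcal W$ is nonempty exactly when $\epsilon\Lambda<0$.

Write $V$ for $V_I$ with $I$ the set of all nodes. Then $V_I/\prod_{j\in I}\pi_j=V_{I^c}/V$. For $w\in\mathcal W$ and real $t$, the conjugate of $W_j$ at site $-n$ is $\epsilon/(\pi_{j^*}W_{j^*})$ at site $n$. Hence
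$$
\overline{\Delta^k_{-n}}=\frac{\epsilon^k\,\Delta_n^{2N-k}}{V\prod_jW_j}. \tag{24}
$$
This gives the reduction (4), and also $d_0=\Lambda|\Delta_{-1}|^2/|\Delta_0|^2$. Solutions with a real node thus lie in regime II. For $\epsilon=1$, solutions without real nodes have $\Lambda>0$ and lie in regime I.

**No real nodes, $\epsilon=1$.** As a polynomial in $w$, $\Delta_n$ has the form required in the Lemma. For $m\ne n$, $\Delta_m$ is not a multiple of $\Delta_n$, because $\prod_{j\in I}\lambda_j^{m-n}$ depends on $I$. So the resultants (19) of $\Delta_n$ and $\Delta_m$, regarded as local holomorphic functions of $w$, do not vanish identically.

In the coordinates $\log w_j$, the set $\mathcal W$ is locally a real affine subspace whose complexification is $\mathbb C^{2N}$. The zeros of a nonzero holomorphic function therefore form a null set in $\mathcal W$. Thus for almost every $w\in\mathcal W$, all $\Delta_n(0)$ are nonzero and no two $\Delta_n$ share a zero. By (23) and Section 4.3, the solution is global.

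**Real nodes.** Their number is even, say $2r>0$. By (24), the function $e^{it\sum_j\Omega_j/2}\Delta_0(t)$ is real up to a constant factor.

As $t\to+\infty$, its dominant terms contain the $N-r$ nodes with $\operatorname{Im}\Omega_j>0$ and an arbitrary set $S$ of $r$ real nodes. Let $S'$ be the set of the other real nodes, and put $\Omega_S=\sum_{j\in S}\Omega_j$. The function then equals
$$
e^{\gamma t}\Big(\sum_Sc_S\,e^{-it(\Omega_S-\Omega_{S'})/2}+o(1)\Big),\qquad \gamma\in\mathbb R,\quad c_S\ne0.
$$
Suppose that the numbers $\Omega_S$ are pairwise distinct. Then the sum is a nonzero trigonometric polynomial with mean zero, real up to the same constant factor. By almost periodicity, it takes values of both signs, bounded away from zero, at arbitrarily large times. So $\Delta_0$ has a positive zero. The same argument works as $t\to-\infty$. We obtain:

**Theorem 4.** *Fix $N$ and the nodes as above.*

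*(a) If $\epsilon=1$ and no node is real, the $N$-soliton solution is global for almost every $w\in\mathcal W$.*

*(b) If there are $2r>0$ real nodes and the sums $\Omega_S$ are pairwise distinct, the solution blows up in both time directions for every admissible $w\in\mathcal W$.*

For $N=1$ both nodes are real, and the condition in (b) is $\lambda_1\lambda_2\ne1$. This is the singular soliton of [7, 10]. For $N=2$, part (b) shows that the balance of eigenvalues discussed in [10] does not by itself ensure regularity.

### 5.3 Stable and dense blow-up

Take $N=1$ and real nodes with $\epsilon\lambda_1\lambda_2<0$ and $\lambda_1\lambda_2\ne1$. This is possible for either sign of $\epsilon$. The function $\Delta_0=W_1+W_2$ then has simple real zeros. So $\tau_0$ changes sign, and it does so for all nearby data. Hence regime II contains open sets of blow-up data.

For density we use a small 1-soliton $(Q^\theta,R^\theta)$ of the unreduced system (3). For small $\delta>0$ and $|\theta|\le1$, take
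$$
\lambda_1=1-\delta,\qquad \lambda_2=(1-2\delta)^{-1},\qquad w_1=e^\theta/\delta,\qquad w_2=1/\delta .
$$
Then $Q_n^\theta=VW_1W_2/(W_1+W_2)$ and $R_n^\theta=1/(W_1+W_2)$, with $V=O(\delta^2)$.

At $t=0$ both $W_j$ are positive, so
$$
|Q^\theta_n|+|R^\theta_n|\le c\,\delta(1-\delta)^{|n|}.
$$
The $\ell^p$ norms are therefore $O(\delta^{1-1/p})$.

Put $\beta=\Omega_2-\Omega_1>0$, and let $\Gamma$ be the disc $|t-\pi/\beta|<2/\beta$. By (23), the function $\tau_0$ of this soliton has exactly one zero in $\overline\Gamma$. It is the simple zero $t=(\pi+i\theta)/\beta$.

Let $Q\in\ell^p$ with $1<p<\infty$. For even $L$ define the initial datum
$$
Q^{L,\theta}_n=Q_n+Q^\theta_{n-L}+\epsilon\,\overline{R^\theta_{s-n-L}},
$$
and define $R^{L,\theta}$ by (4). Its distance from $Q$ is $O(\delta^{1-1/p})$.

As $L\to\infty$, the translated data $(Q^{L,\theta}_{n+L},R^{L,\theta}_{n+L})$ converge boundedly to $(Q_n^\theta,R_n^\theta)$, uniformly in $\theta$. So the function $\tau_L$ of $Q^{L,\theta}$ converges to the function $\tau_0$ of the soliton, uniformly for $t\in\overline\Gamma$ and $|\theta|\le1$.

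By Rouché's theorem, for large $L$ it has exactly one zero in $\Gamma$, and this zero depends continuously on $\theta$. Its imaginary part has opposite signs at $\theta=\pm1$. For some $\theta$ the zero is therefore real and positive, and the solution blows up by Theorem 1. Since $\delta$ is arbitrarily small, we conclude:

**Theorem 5.** *(a) For $1\le p<\infty$ and either sign of $\epsilon$, the blow-up data in regime II have nonempty interior in $\ell^p$.*

*(b) For $1<p<\infty$, all $s$ and both signs of $\epsilon$, the blow-up data of (2) are dense in $\ell^p$.*

The same construction shows that the blow-up data separate an open connected neighbourhood of the path $\theta\mapsto Q^{L,\theta}$. So the hypersurfaces in Theorem 3(a) cannot be replaced by a set of higher codimension.

## 6. Conclusions

We have solved the nonlocal Ablowitz–Ladik equation for all data in $\ell^p$, $1\le p<\infty$, and characterised its singularities as the real zeros of the determinants $\tau_n$. In regime I almost every solution is global, whatever its size, although for $p>1$ singular solutions are dense. In regime II blow-up can be stable, and it is then generically confined to the central site. Moving the centre of reflection from a site to a bond removes stable blow-up altogether.

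The following questions are not settled here:

- Is blow-up generic in regime II for $p>1$? We have shown only that the blow-up data are dense and have interior points.
- Which global solutions stay bounded as $t\to\infty$? Our argument gives no long-time bounds.
- Do the results extend to nonzero backgrounds [13] and to multi-component systems? The formulae (15) already hold for all bounded scalar data.
- Do the global lattice solutions converge, in the continuum limit, to the solutions of (1) continued beyond blow-up in [6]?
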